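# Virtual Arbitrage Pricing Theory with Arbitrary Noise: Exact Corrections and a No-Arbitrage Criterion

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the Virtual Arbitrage Pricing Theory to arbitrage returns which are driven by an arbitrary Lévy white noise and must be inferred from prices. The correction to the Arbitrage Pricing Theory (APT) is found exactly. We determine, up to universal constants, the best Sharpe ratio which arbitrageurs can achieve. For independent assets this gives a necessary and sufficient condition for the absence of feasible asymptotic arbitrage. For rare opportunities the square summability of the corrections is replaced by a law with an exponent between 1 and 2. When their sizes are Gaussian, we compute the exact asymptotics on both sides of the resulting transition. The consequences for the Capital Asset Pricing Model (CAPM) are also derived.

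## 1 Introduction

The APT [1] does not claim that every asset obeys a linear factor relation. It claims that the pricing errors are square summable, because otherwise diversified portfolios would have unbounded Sharpe ratios [2, 3]. The argument treats these errors as permanent and known.

Ilinski [4] allowed for virtual arbitrage: opportunities which are created by a white noise of variance $\Sigma^2$ and relax at a rate $\lambda$. To first order he found that the average value of a hedged portfolio gains the extra growth rate $\Sigma^2/2\lambda^2$. The resulting asset returns depend on the portfolio and have to be averaged over an unspecified ensemble of portfolios. Nothing in that theory limits the size of the corrections, so it has no counterpart of the summability statement of the APT. Random arbitrage returns were later studied mainly in option pricing [5, 6]. Brennan and Wang [7] showed that mispricing with zero mean produces a return premium, and Guasoni [8] solved the investment problem for hidden Gaussian mispricing.

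The closest result on how much mispricing can survive is due to Da, Nagel and Xiu [9]. They find the feasible Sharpe ratio when many weak and rare alphas must be learned. In their basic model the alphas are constant over the estimation window. Bonacorsi [10] considers the finite information carried by a single decaying alpha. The corresponding static problem in statistics is the detection of sparse mixtures [11, 12]. Virtual opportunities differ from these: they start at unknown times, overlap and decay. Unless the noise is Gaussian, the optimal filter is nonlinear and in general infinite-dimensional.

In this paper we treat this dynamic problem for every Lévy noise of finite variance. The main result is a two-sided formula for the feasible Sharpe ratio in terms of one explicit integral (Theorem 1), and the pricing criterion which follows from it (Theorem 2). It shows that $\Sigma$ and $\lambda$ do not decide whether a virtual arbitrage market is viable. The tail of the noise matters too, and Theorem 3 says precisely how.

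Section 2 sets up the model and finds the growth of average prices. Section 3 estimates the feasible Sharpe ratio. Section 4 derives the corrected APT, and Section 5 applies it to the CAPM. The last section discusses the limitations.

## 2 Average prices in presence of virtual arbitrage

Let the riskless rate be $r_0$, and let finitely many traded factor portfolios have excess returns $\gamma\,dt+d\xi$. The price of asset $i$ obeys

$$
\frac{dP_i}{P_i}=(r_0+b_i\cdot\gamma+\sigma_i\alpha_i)\,dt+b_i\cdot d\xi+\sigma_i\,dX_i,\qquad dX_i=a_i\,dt+dW_i. \tag{1}
$$

The components of $\xi$ and the $W_i$ are independent standard Brownian motions, independent of the family $(a_i)$. Time runs over the whole line. The constant $\alpha_i$ is a permanent pricing error, and $\sigma_i a_i$ is the virtual arbitrage return. We keep the residual risk $\sigma_i>0$, which is neglected in [4], since it is what hides the opportunities.

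We retain the exponential market reaction:

$$
a_i(t)=\sqrt{\lambda_i}\int\varphi(\lambda_i t-r)\,d\eta_i(r),\qquad \varphi(t)=\sqrt2\,e^{-t}\,1_{t\ge0}. \tag{2}
$$

Here $\eta_i$ is any centred Lévy process, with Gaussian variance $V_i^0$, Lévy measure $\nu_i$ and finite total variance $V_i$. We call its jumps *kicks*. A kick of size $A$ creates an opportunity with $\int a^2dt=A^2$. In the notation of [4],

$$
V_i=V_i^0+\int A^2\nu_i(dA)=\frac{\Sigma_i^2}{2\lambda_i^2\sigma_i^2}.
$$

Put $\Lambda_i(z)=\log Ee^{z\eta_i(1)}$. Dropping the index, we have $\sigma\int_0^Ta\,dt=z\int k\,d\eta$ with $z=\sigma\sqrt{2/\lambda}$. The kernel is $k(r)=1-e^{r-\lambda T}$ on $[0,\lambda T]$, $k(r)=e^r(1-e^{-\lambda T})$ for $r<0$, and zero otherwise. The logarithm of the exponential moment of this variable is $\int\Lambda(zk(r))\,dr$.

Suppose $\Lambda(z)<\infty$. By convexity $0\le\Lambda(zk)\le k\Lambda(z)$, so the part $r<0$ is bounded. The remaining part is $\lambda T\Lambda(z)+o(T)$. The Brownian terms of (1) contribute an independent factor of mean one. Hence

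$$
\bar r_i:=\lim_{T\to\infty}\frac1T\log E\frac{P_i(T)}{P_i(0)}=r_0+b_i\cdot\gamma+\sigma_i\alpha_i+c_i,\qquad c_i=\lambda_i\Lambda_i\!\left(\sigma_i\sqrt{2/\lambda_i}\right). \tag{3}
$$

This is a compounding premium of the type found in [4, 7]. For Gaussian noise $c_i=\Sigma_i^2/2\lambda_i^2$ exactly.

With independent noises, the same calculation gives the correction $\sum_i\lambda_i\Lambda_i(x_i\sigma_i\sqrt{2/\lambda_i})$ for a portfolio with constant fractions $x_i$, whenever this is finite. It is not linear in $x$. The portfolio dependence of the asset returns in [4] comes from writing it as a linear form, a step which (3) avoids.

Now consider what arbitrageurs can earn. They know the parameters and all past prices, but they do not see $a_i$. A position in the first $N$ assets and the factors amounts to square integrable exposures $\pi_0$ to $\xi$ and $\pi_i$ to $X_i$, depending on past prices. Its mean excess return and its variance, per unit time, are

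$$
E\Big[\pi_0\cdot\gamma+\sum_i\pi_i(\alpha_i+a_i)\Big]\qquad\text{and}\qquad E\Big[|\pi_0|^2+\sum_i\pi_i^2\Big].
$$

By the Cauchy–Schwarz inequality the best Sharpe ratio $S_N$ is given by

$$
S_N^2=|\gamma|^2+\sum_{i\le N}\alpha_i^2+\sum_{i\le N}E\big[E(a_i(0)\mid\text{past prices})^2\big].
$$

Following [2, 9], we say that there is a *feasible asymptotic arbitrage* if $S_N\to\infty$.

Conditioning only on the asset's own past, and rescaling time, gives

$$
S_N^2\ \ge\ |\gamma|^2+\sum_{i\le N}(\alpha_i^2+\lambda_is_i^2), \tag{4}
$$

with equality if the $\eta_i$ are independent. Here $s_i^2=E[E(a_i(0)\mid\text{past of }X_i)^2]$ is computed with $\lambda_i=1$, and depends only on the law of $\eta_i$.

## 3 Feasible Sharpe ratio for an arbitrary noise

We fix one asset and put $\lambda=1$. Let $U$ be a standard normal variable and $w=1+U^2$. Define

$$
f(y)=(1+y)\log(1+y)-y,\qquad g(y)=\frac{f(y)}y=\int_0^1\log(1+ty)\,dt .
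$$

The function $g$ is increasing and concave, with $g(0)=0$ and $g(y)\le y/2$. For a finite measure $\nu$ put

$$
m_\nu(u)=\int e^{Au-A^2/2}\,\nu(dA),\qquad D(\nu)=E\Big[w\,f\Big(\frac{m_\nu(U)}w\Big)\Big].
$$

Let $\nu^>$ be the restriction of the Lévy measure to $|A|>1$. Our aim is to compare $s^2$ with

$$
\Psi=\min\{V,\ V^2+D(\nu^>)\}. \tag{5}
$$

**Addition rules.** Let $d$ be a drift on $[0,T]$, $T\le\infty$, independent of $W$, with $E\|d\|^2<\infty$ for the $L^2$ norm in time. Put $X=W+\int d$ and $\hat d_t=E(d_t\mid X_{[0,t]})$. Let $K(d)$ be the relative entropy of the law of $X$ with respect to Wiener measure. The innovations formula and Duncan's theorem [13, 14] state that

$$
K(d)=\tfrac12E\|\hat d\|^2=\tfrac12E\|d\|^2-I(d;X), \tag{6}
$$

where $I$ is mutual information. In particular, adding a deterministic $h$ to a centred drift increases $K$ by $\|h\|^2/2$.

For independent centred drifts $d,d'$, the chain rule gives $I(d,d';X)\le I(d;X|d')+I(d';X|d)$. Therefore

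$$
K(d+d')\ge K(d)+K(d'). \tag{7}
$$

For a stationary drift, (6) and martingale convergence give $2K/T\uparrow s^2$. Thus removing an independent component of the noise cannot increase $s$.

In the other direction, $E(a_0\mid X)$ is a projection of $E(a_0\mid X,a')$, which is the filter for $a$ alone. So for independent components

$$
s(a+a')\le s(a)+s(a'). \tag{8}
$$

**Linear strategies.** Take $\pi=\int_{-\infty}^0e^{kt}dX_t$. Since $Ea_ta_0=Ve^{-|t|}$,

$$
E\pi a_0=\frac V{1+k},\qquad E\pi^2=\frac1{2k}+\frac V{k(k+1)}.
$$

The choice $k=\sqrt{1+2V}$ yields

$$
\tfrac14\min(V,V^2)\ \le\ \tfrac12\big(\sqrt{1+2V}-1\big)^2\ \le\ s^2\ \le\ V. \tag{9}
$$

For Gaussian noise the stationary Kalman–Bucy error [13] is the positive root of $\mathcal E^2+2\mathcal E=2V$, and $s^2=V-\mathcal E$. The middle inequality is then an equality, and $s^2\le V^2/2$.

**Bounded kicks.** Let $V^0=0$, and let $\nu$ be finite with bounded support and moments $\mu_n$. Put $y_r=\int_{-r}^0\varphi(t+r)\,dW_t$ and

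$$
G=\int_0^\infty dr\,\varphi(r)\int\nu(dA)\,A\left[e^{Ay_r-A^2Ey_r^2/2}-1\right].
$$

Let $\pi$ be a bounded functional of the past of $X$. By the Mecke formula [15], the sum over kicks in $E[a_0\pi]$ can be replaced by an integral over one added kick of size $A$ at time $-r$. Adding this kick shifts $W$. By the Cameron–Martin formula, the shift can be exchanged for the exponential factor in $G$. After subtracting the compensator we obtain

$$
E[a_0\,\pi(X)]=E[G\,\pi(X)]. \tag{10}
$$

So $a_0$ and $G$ have the same conditional expectation given the past of $X$, and $s^2\le EG^2$.

The covariance of $y_r$ and $y_{r+\tau}$ is $\rho=\int_0^r\varphi(t)\varphi(t+\tau)\,dt$, which increases from $0$ to $e^{-\tau}$ as $r$ grows. Using $\rho$ in place of $r$ as the integration variable, we find

$$
s^2\le EG^2=2\int_0^\infty\! d\tau\iint\big(e^{AA'e^{-\tau}}-1-AA'e^{-\tau}\big)\,\nu(dA)\nu(dA')=2\sum_{n\ge2}\frac{\mu_n^2}{n\,n!}=:B(\nu). \tag{11}
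$$

This bound is exact for rare kicks. Let $\nu=\varepsilon Q$ with $Q$ fixed. Then $G=\varepsilon G_1$, and $X\to W$ in probability on bounded intervals as $\varepsilon\to0$. For bounded continuous functions $\pi$ of finitely many past increments, (10) gives

$$
\liminf s/\varepsilon\ \ge\ E[G_1\pi(W)]\big/\big(E\pi(W)^2\big)^{1/2}.
$$

Such functions are dense in $L^2$, so

$$
s^2/\varepsilon^2\to B(Q). \tag{12}
$$

**Reduction to one kick.** Let $K_\ell$ be the entropy on $[0,\infty)$ of the centred drift generated by the noise in $[0,\ell]$ only. For $0<\ell_0<\ell$ we claim that

$$
\frac{2K_\ell}{\ell}\ \le\ s^2\ \le\ \frac{2K_\ell}{\ell-\ell_0}+Ve^{-2\ell_0}. \tag{13}
$$

For the left inequality, split the noise in $[0,n\ell]$ into $n$ blocks and apply (7) on $[0,n\ell]$. The entropy of a block tends to $K_\ell$ as its distance from the right end grows. Dividing by $n$ and letting $n\to\infty$ gives the claim.

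For the right inequality, reveal all the noise before time $0$ to the observer. For $0\le t\le\ell$ the filter becomes the sum of two orthogonal terms: the filter $\hat d_t$ of the block, and the old drift, whose variance is $Ve^{-2t}$. So $s^2\le E\hat d_t^2+Ve^{-2t}$. Averaging over $[\ell_0,\ell]$ and using (6) proves (13).

Now let $V^0=0$ and let $\nu$ have finite mass $p$. Let $K_\ell^*\ge K_\ell$ be the entropy of the block without its compensator. Define

$$
Y_r=\int\varphi(t-r)\,dW_t,\qquad Z=\int_0^\ell m_\nu(Y_r)\,dr.
$$

The process $Y$ is a stationary Ornstein–Uhlenbeck process with covariance $e^{-|r-r'|}$, and $EZ=p\ell$. Configurations with at most one kick contribute the density $e^{-p\ell}(1+Z)$ to the law of $X$.

The Gibbs inequality bounds the entropy below by the mean of a test function $F$ under the law of $X$, minus $\log Ee^F$ under Wiener measure. With $F=\log(1+Z)\ge0$ it gives

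$$
K_\ell^*\ge e^{-p\ell}\big(Ef(Z)+p\ell\big)-\log(1+p\ell).
$$

For an upper bound we use convexity of the entropy. Conditionally on at most one kick, the entropy is

$$
\frac{Ef(Z)+p\ell}{1+p\ell}-\log(1+p\ell)\le Ef(Z).
$$

A configuration of $n\ge2$ kicks has entropy $\|d\|^2/2\le n\sum_jA_j^2/2$. Since $n^2\le2n(n-1)$, these configurations contribute at most $(V/p)E[n(n-1)]=pV\ell^2$. Thus

$$
e^{-p\ell}Ef(Z)-(p\ell)^2\ \le\ K_\ell^*\ \le\ Ef(Z)+pV\ell^2. \tag{14}
$$

**Upper estimate of $Ef(Z)$.** For a polynomial $\psi$ with $E\psi(U)=0$, integration by parts gives

$$
EU^2\psi^2=E\psi^2+2EU\psi\psi'\le E\psi^2+\tfrac12EU^2\psi^2+2E\psi'^2.
$$

Together with the Poincaré inequality $E\psi^2\le E\psi'^2$, this shows $Ew\psi^2\le7E\psi'^2$.

Let $F_n$ be the coefficients of a square integrable $F(U)$ in the orthonormal Hermite basis. Take $\psi$ with coefficients $F_n/n$ for $1\le n\le n_0$. Then $EF\psi=E\psi'^2=\sum_{n=1}^{n_0}F_n^2/n$. The Cauchy–Schwarz inequality, followed by $n_0\to\infty$, gives the first of the bounds

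$$
\sum_{n\ge1}\frac{F_n^2}n\le7E\frac{F^2}w,\qquad \operatorname{Var}\int_0^\ell F(Y_r)\,dr\le14\,\ell\,E\frac{F^2}w. \tag{15}
$$

The second follows from $\operatorname{Cov}(F(Y_0),F(Y_r))=\sum_{n\ge1}F_n^2e^{-n|r|}$.

We pass from squares to $f$ by the truncation familiar from Marcinkiewicz interpolation. Let $k_z(y)=y^2/2$ for $y\le z$ and $k_z(y)=zy-z^2/2$ for $y>z$. Comparing second derivatives shows that

$$
f(y)=\int_0^\infty k_z(y)\,(1+z)^{-2}dz.
$$

Split $m=m_\nu$ according to whether $m(u)\le z(1+u^2)$ or not, and write $Z=Z'+Z''$ accordingly. Since $k_z(Z)\le Z'^2/2+zZ''$, (15) gives

$$
Ek_z(Z)\le\tfrac12(p\ell)^2+7\ell E\Big[\frac{m^2}w;\,m\le zw\Big]+z\ell E[m;\,m>zw]\le\tfrac12(p\ell)^2+14\ell\,E\big[wk_z(m/w)\big].
$$

Integrating over $z$, we get

$$
Ef(Z)\le\tfrac12(p\ell)^2+14\,\ell\,D(\nu). \tag{16}
$$

**Lower estimate of $Ef(Z)$.** We use the identity

$$
Ef(Z)=\int_0^\ell E\big[m(Y_r)\,g(Z)\big]\,dr \tag{17}
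$$

with $\ell=1$. Fix $r\le1/2$, condition on $Y_r=u$, and write $w=1+u^2$. Since $m$ is convex, $m\ge m(u)$ on one of the two half-lines starting at $u$.

For $0<t\le1/(2w)$, the mean of $Y_{r+t}$ is within $|u|t$ of $u$, and its standard deviation is at least $\sqrt t\ge|u|t$. So $Y_{r+t}$ lies on that half-line with probability at least $P(U>1)>0.15$.

Let $\tau$ be the time spent there during this interval. Then $Z\ge m(u)\tau$, $w\tau\le1$ and $Ew\tau\ge0.075$. Concavity gives $g(Z)\ge w\tau\,g(m(u)/w)$. Inserting this in (17) and integrating over $r\le1/2$,

$$
Ef(Z)\ge D(\nu)/27\qquad(\ell=1). \tag{18}
$$

**Collecting the estimates.** Return to a general noise and write $D=D(\nu^>)$.

We first bound $\Psi$ by $s^2$. If $V\ge1$, then $\Psi=V\le4s^2$ by (9). If $V\le1$, discard everything except the kicks with $|A|>1$, which does not increase $s$. For these kicks $p\le V$ and $|\mu_1|\le V$, so the compensator of a unit block has norm at most $V$. By (13), (14) and (18),

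$$
s^2\ge\frac{2D}{27e}-3V^2.
$$

Since $V^2\le4s^2$, we obtain $V^2+D\le482\,s^2$.

We now bound $s^2$ by $\Psi$. Always $s^2\le V$, and $V\le55V^2$ if $V>e^{-4}$. So let $L=\log(1/V)\ge4$ and $A_*=\sqrt L/2\ge1$. Split the noise into four independent parts.

1. *The Gaussian part* has $s^2\le V^2/2$.

2. *Kicks with $|A|\le1$* have $|\mu_n|\le V$ for $n\ge2$, so (11) gives $s^2\le V^2$. If their rate is infinite, first remove those with $|A|\le\delta$ and let $\delta\to0$, using (8) and (9).

3. *Kicks with $1<|A|\le A_*$.* Their function $m$ has Hermite coefficients $\mu_n/\sqrt{n!}$, so (11) and (15) give $s^2\le14E[m^2/w]$. Also $m(u)\le Ve^{A_*|u|}$, which is at most $1$ for $|u|\le4A_*$. As $f(y)\ge y^2/3$ on $[0,1]$, this range contributes at most $3D$ to the expectation. The rest contributes at most
$$
V^2E\big[e^{2A_*|U|};|U|>4A_*\big]=2V^2e^{2A_*^2}P(U>2A_*)\le V^2 .
$$
Hence $s^2\le42D+14V^2$.

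4. *Kicks with $|A|>A_*$* have $p\le4V/L$. Take $\ell=L$ and $\ell_0=L/2$. By (14) and (16), $K_\ell\le8V^2+14LD+4LV^2$. Then (13) gives $s^2\le56D+25V^2$.

By (8), the full $s^2$ is at most four times the sum of these four bounds. We have proved the following.

**Theorem 1.** *For every centred Lévy noise of finite variance,*

$$
\Psi/500\ \le\ s^2\ \le\ 400\,\Psi .
$$

## 4 Corrections to APT

Let $\Psi_i$ be the quantity (5) for asset $i$. Combining (3), (4), (9) and Theorem 1 gives the corrected APT.

**Theorem 2.** *In the market (1), (2):*

*(a) Whenever $c_i$ is finite, the average price of asset $i$ grows at the exact rate $\bar r_i=r_0+b_i\cdot\gamma+\sigma_i\alpha_i+c_i$.*

*(b) For any dependence between the noises $\eta_i$, the absence of feasible asymptotic arbitrage implies*

$$
\sum_i\big(\alpha_i^2+\lambda_i\Psi_i\big)<\infty. \tag{19}
$$

*If the noises are independent, (19) is also sufficient.*

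*(c) For any dependence between the noises,*

$$
\sum_{i\le N}\Big[\alpha_i^2+\frac{\lambda_i}2\big(\sqrt{1+2V_i}-1\big)^2\Big]\le S_N^2-|\gamma|^2,
$$

*with equality for independent Gaussian noises.*

Since $\lambda_i\Psi_i\le\Sigma_i^2/(2\lambda_i\sigma_i^2)$, each new term of (19) vanishes as $\Sigma_i\to0$ or $\lambda_i\to\infty$. What remains is the classical condition on the $\alpha_i$.

To see what (19) says about the corrections $c_i$, let $V^0=0$ and $\nu=\varepsilon Q$. Here $Q\ne\delta_0$ is a fixed kick law of finite variance, and $\varepsilon$ is the number of opportunities per relaxation time. From now on $L=\log(1/\varepsilon)$ and $\varepsilon\to0$.

**The exponent.** Suppose that $-x^{-2}\log Q(|A|>x)\to\theta\in[0,\infty]$ as $x\to\infty$, and put $\kappa=\min(2,1+2\theta)$.

For $1<q<\kappa$ we have $f(y)\le y^q/(q(q-1))$. Minkowski's inequality gives

$$
\|m(U)\|_q\le\varepsilon\int e^{(q-1)A^2/2}Q(dA),
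$$

and the integral is finite. So $s^2=O(\varepsilon^q)$. If $\kappa=1$ we use $s^2\le V$ instead.

If $\kappa=2$, the matching lower bound is (9). If $\kappa<2$, we use $f(y)\ge y-1$. For large $u$ it gives

$$
D\ge E[m-w;\,|U|>u]\ge\varepsilon\,Q(|A|>u/\kappa)\,P(U>u-u/\kappa)-E[w;\,|U|>u].
$$

Take $u^2=2\kappa(1+\delta)L$. The first term is $\varepsilon^{\kappa+(\kappa-1)\delta+o(1)}$ and the second is $\varepsilon^{\kappa+\kappa\delta+o(1)}$, which is smaller. Since $\delta>0$ is arbitrary, $s^2=\varepsilon^{\kappa+o(1)}$.

**Gaussian kicks of small variance.** Let $Q=N(0,v)$ with $v\le1$. Restrict $Q$ to $|A|\le x$. By symmetry, the value of $B$ for the restriction increases to $B(Q)$ as $x\to\infty$. Equations (8), (9) and (11) then give $s^2\le\varepsilon^2B(Q)$. Monotonicity of $s$ and (12) give the matching lower limit. The constant is

$$
B_v=2\int_0^\infty\big[(1-v^2e^{-2\tau})^{-1/2}-1\big]d\tau=2\log\frac2{1+\sqrt{1-v^2}}. \tag{20}
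$$

**Gaussian kicks of large variance.** Let $v>1$, so that $\kappa=1+1/v\in(1,2)$ and

$$
m(u)=\varepsilon(1+v)^{-1/2}e^{u^2/2\kappa}.
$$

Here $K_\ell^*=K_\ell$ by symmetry. With $\ell=L^2$ and $\ell_0=L$, (13) and (14) give

$$
s^2=(2+o(1))\,\ell^{-1}Ef(Z)+O(\varepsilon^2L^2). \tag{21}
$$

We evaluate (17) by looking at $Y$ near a high value, in the manner of Pickands [16] and Siegmund and Yakir [17]. Below, $C$ and $c$ denote positive constants depending only on $v$. With $\rho=e^{-|t|}$, a Gaussian integration gives

$$
\frac{E[m(Y_{r+t})\mid Y_r=u]}{m(u)}=\sqrt{\frac{\kappa}{\kappa-1+\rho^2}}\,\exp\Big(-\frac{u^2(\kappa-1)(1-\rho^2)}{2\kappa(\kappa-1+\rho^2)}\Big)\le Ce^{-cu^2\min(|t|,1)}. \tag{22}
$$

Fix $0<\delta<\kappa(2-\kappa)$. Since $g(Z)\le Z/2$, the range $u^2<\delta L$ contributes $O(\ell\varepsilon^{2-\delta/\kappa})$ to the expectation in (17). This is negligible.

For $u^2\ge\delta L$, write $Z=m(u)J_{u,r}/u^2$ conditionally on $Y_r=u$. By (22), $EJ_{u,r}$ is uniformly bounded. Moreover, the times $|t|>T/u^2$ contribute at most $Ce^{-cT}+o(1)$ to this mean.

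On bounded intervals of $\tau$, the process $(Y_{r+\tau/u^2}^2-u^2)/2$ converges in law to $\sqrt2\,\tilde W_\tau-|\tau|$, where $\tilde W$ is a two-sided Brownian motion. Hence, uniformly in $r\in[1,\ell-1]$,

$$
J_{u,r}\ \Rightarrow\ J=\int_{-\infty}^\infty e^{(\sqrt2\,\tilde W_\tau-|\tau|)/\kappa}\,d\tau .
$$

Because $g$ is sublinear and the means are bounded, $Eg(yJ_{u,r})\to Eg(yJ)$ for each $y>0$.

Now substitute $y=m(u)/u^2$ for $u>0$, and double to account for $u<0$. This range of the expectation in (17) becomes

$$
\sqrt{\frac2\pi}\,(1+v)^{-\kappa/2}\,\kappa\,\varepsilon^\kappa\int\frac{u^{1-2\kappa}}{1-2\kappa/u^2}\;y^{-\kappa}\,Eg(yJ_{u,r})\,dy .
$$

For fixed $y$ we have $u^2\sim2\kappa L$. By Jensen's inequality, the integrand divided by $L^{1/2-\kappa}$ is at most $Cy^{-\kappa}g(Cy)$, which is integrable for $1<\kappa<2$. The same bound disposes of the values of $r$ within distance $1$ of the ends. Dominated convergence and (21) give

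$$
s^2\sim2\sqrt{\frac2\pi}\,(1+v)^{-\kappa/2}\,\kappa\,(2\kappa L)^{1/2-\kappa}\,\varepsilon^\kappa\;EJ^{\kappa-1}\int_0^\infty y^{-\kappa}g(y)\,dy .
$$

The last integral equals $\Gamma(2-\kappa)\Gamma(\kappa)/(\kappa(\kappa-1)^2)$.

Dufresne's identity [18] states that, for $x,h>0$, the integral $\int_0^\infty e^{x\tilde W_\tau-h\tau}d\tau$ has the law of $2/(x^2\zeta)$, where $\zeta$ is a gamma variable of shape $2h/x^2$. Thus $J$ has the law of $\kappa^2(1/\zeta+1/\zeta')$, with independent gamma variables of shape $\kappa$. The sum $\zeta+\zeta'$ is independent of the beta variable $\zeta/(\zeta+\zeta')$. Therefore

$$
EJ^{\kappa-1}=\kappa^{2\kappa-2}\,\frac{\Gamma(\kappa+1)}{\Gamma(2\kappa)}\,\frac{\Gamma(2\kappa)}{\Gamma(\kappa)^2}=\frac{\kappa^{2\kappa-1}}{\Gamma(\kappa)} .
$$

Using $1+v=\kappa/(\kappa-1)$, we arrive at the following result.

**Theorem 3.** *For a kick law with tail index $\theta$ as above, $s^2=\varepsilon^{\min(2,\,1+2\theta)+o(1)}$ as $\varepsilon\to0$. For $Q=N(0,v)$,*

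$$
s^2\sim\begin{cases}B_v\,\varepsilon^2,&v\le1,\\[2pt] C_\kappa\,\varepsilon^\kappa\,(\log1/\varepsilon)^{1/2-\kappa},&v>1,\end{cases}
$$

*where $B_v$ is given by (20), $\kappa=1+1/v$, and*

$$
C_\kappa=2^{2-\kappa}\,\pi^{-1/2}\,\kappa^{(\kappa-1)/2}\,(\kappa-1)^{\kappa/2-2}\,\Gamma(2-\kappa).
$$

The power $1+1/v$ also governs static heteroscedastic mixtures [11], and similar anomalous powers occur in the Derrida–Hilhorst singularity [19]. The logarithmic factor and the constants found here reflect the unknown starting times of the opportunities.

Consider now independent assets with $\nu_i=\varepsilon_iN(0,v)$, $\varepsilon_i>0$, and with $\sigma_i,\lambda_i$ bounded away from zero and infinity. By (3),

$$
c_i=\lambda_i\varepsilon_i\big(e^{\sigma_i^2v/\lambda_i}-1\big),
$$

which is comparable to $\varepsilon_i$. By (4), (9) and Theorem 3, there is no feasible asymptotic arbitrage if and only if $\sum\alpha_i^2<\infty$ and

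$$
\sum_ic_i^2<\infty\quad(v\le1),\qquad\qquad\sum_i\frac{c_i^{\,1+1/v}}{[\log(2+1/c_i)]^{1/2+1/v}}<\infty\quad(v>1). \tag{23}
$$

For $v>1$ this is strictly stronger than square summability.

For example, take $\alpha_i=0$, $\sigma_i=\lambda_i=1$ and $V_i=i^{-3/5}$. With Gaussian white noise the market has no feasible asymptotic arbitrage. With Gaussian kicks of variance $v=2$ it has one, since $\sum i^{-9/10}/\log i$ diverges. The two markets have the same $\Sigma_i$ and $\lambda_i$, so no criterion based on these parameters alone can separate them.

## 5 Application: correction to CAPM

Let the only factor be a diversified market portfolio with volatility $\sigma_m$. Its rate of return is $\bar r_m=r_0+\sigma_m\gamma$, and $\beta_i=b_i/\sigma_m$. Equation (3) becomes

$$
\bar r_i=r_0+\beta_i(\bar r_m-r_0)+\sigma_i\alpha_i+c_i .
$$

Take $N$ assets with $\alpha_i=0$, common parameters, and independent Gaussian kicks of variance $v$. Suppose that competition keeps the Sharpe ratio of market-neutral strategies below $S_*$. This means $N\lambda s^2\le S_*^2$.

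Since $s$ increases with $\varepsilon$, Theorem 3 gives the largest admissible deviation from the security market line as $N\to\infty$:

$$
c_{\max}\sim\lambda\big(e^{\sigma^2v/\lambda}-1\big)\times
\begin{cases}
\Big(\dfrac{S_*^2}{\lambda B_vN}\Big)^{1/2},&v\le1,\\[10pt]
\Big(\dfrac{S_*^2}{\lambda C_\kappa N}\Big)^{1/\kappa}\Big(\dfrac{\log N}\kappa\Big)^{1-1/(2\kappa)},&v>1 .
\end{cases}
$$

Permanent pricing errors may be of order $N^{-1/2}$. If virtual opportunities were directly visible, the constraint would be $N\lambda\varepsilon v\le S_*^2$, and the deviation would be of order $N^{-1}$. Hidden opportunities realize every power between these two.

## 6 Discussion

We have replaced the perturbative relations of [4] by the exact relation (3), and supplied the summability condition (19) for an arbitrary Lévy noise. Two regimes appear. When kicks have light tails, simple linear strategies already earn the right order of profit, and the corrections are limited by a sum of squares. When the tails are heavier, a few large opportunities can be recognized while they last, and a stricter law such as (23) applies.

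The results have several limitations. First, the constants in Theorem 1 are crude. Exact constants were obtained only for Gaussian noise and for rare bounded or Gaussian kicks.

Second, sufficiency in Theorem 2 requires independent noises. With common shocks, arbitrageurs can pool information across assets. Condition (19) remains necessary, but we have not found the full criterion in that case. The residuals $W_i$ were assumed independent throughout.

Third, arbitrageurs are assumed to know the law of the noise and to trade without costs. For static alphas, [9] constructs a strategy which adapts to an unknown law. We have not done this for virtual arbitrage.

Finally, the exponential market reaction enters through the Ornstein–Uhlenbeck process $Y$. The addition rules and the identity (10) hold for other bounded integrable reactions, but the weight $w$ and the constants would have to be derived again.
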